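\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\DP}{\textsc{Disjoint Paths}}
\newcommand{\WP}{\textsc{WPPSG}}
\newcommand{\CAC}{\textsc{Circular-Arc Coloring}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
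\newcommand{\WK}{\ensuremath{\mathsf{WK}[1]}}

\title{Disjoint paths on chordal graphs: linkage sets and kernel size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \DP{}, parameterized by the number $k$ of terminal pairs, has no polynomial kernel on chordal graphs, and not even on interval graphs, unless \collapse. This answers the question left open by the polynomial kernels for split graphs and well-partitioned chordal graphs. The reason is structural: an arbitrary set $R$ of permutations of $q$ elements can be expressed by the linkages of an interval graph with only $\cO(q+\log|R|)$ terminal pairs. It also follows that the problem is \WK-hard, and that a kernel of size $2^{o(k)}$ would give subexponential nondeterministic circuits for unsatisfiability. We then reduce \textsc{3-SAT} with $m$ clauses to instances with $k=\cO(m/\log m)$, which matches the known $2^{\cO(k\log k)}n^{\cO(1)}$ time algorithms for \DP{} on chordal graphs and for $k$-coloring circular-arc graphs. Finally, we give a kernel of size $2^{\cO(\sqrt{k}\log k)}$ for the coloring problem, and a conditional lower bound that matches it up to the logarithm in the exponent.
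\end{abstract}

\section{Introduction}

When a graph problem is hard in general, one would like to know how much structure is needed to make it easy. In kernelization, `easy' means that each instance can be replaced, in polynomial time, by an equivalent one whose size is polynomial in the parameter. Chordal graphs are a natural place to look for the border. They decompose along cliques, and the tree of this decomposition can be taken to be a star for split graphs and a path for interval graphs. In this work we study the following problem on these classes.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\DP{} parameterized by $k$\\[2pt]
\emph{Input:} A graph $G$ and $k$ pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices, the \emph{terminals}.\\
\emph{Question:} Are there pairwise vertex-disjoint paths $P_1,\dots,P_k$ with $P_i$ joining $s_i$ to $t_i$?
\end{minipage}}
\end{center}

Robertson and Seymour proved that this problem is fixed-parameter tractable~\cite{RS}. Unless \collapse, it has no polynomial kernel on general graphs, as shown by Bodlaender et al.~\cite{BTY}, or on planar graphs, as shown by W{\l}odarczyk and Zehavi~\cite{WZ}. It is $\mathsf{NP}$-complete on interval graphs~\cite{NS} and on split graphs~\cite{Heg}. On chordal graphs, Kammer and Tholey solved it in linear time for each fixed $k$~\cite{KT}.

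Heggernes et al.~\cite{Heg} found a polynomial kernel on split graphs, which raised the question of a polynomial kernel on chordal graphs. Ahn, Jaffke, Kwon, and Lima~\cite{AJKL} introduced well-partitioned chordal graphs, and as a step towards a positive answer they gave a kernel with $\cO(k^3)$ vertices on that class. Chaudhary et al.~\cite{CGWZ} improved both kernels. Golovach et al.~\cite{GPRS} studied the more general \textsc{Set-Restricted Disjoint Paths} problem, in which each path has its own set of allowed vertices. They solved it in time $2^{\cO(k\log k)}n^{\cO(1)}$ on chordal graphs, and proved that it has no polynomial kernel on interval graphs unless \collapse. The question remained open for \DP{} itself, where every path may use every vertex. We answer it in the negative.

\begin{theorem}\label{thm:kernel}
\DP{} on interval graphs has no polynomial compression unless \collapse, and it is \WK-hard. Furthermore, if it has a compression of size $2^{o(k)}$, then unsatisfiability of 3-CNF formulas with $m$ clauses has nondeterministic circuits of size $2^{o(m)}$.
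\end{theorem}

Problems that are \WK-hard are conjectured not to have polynomial Turing kernels~\cite{HKSWW}. The conclusion of the last statement is the failure of a non-uniform, nondeterministic form of the Exponential Time Hypothesis (ETH), cf.~\cite{Car,IPZ}. The algorithm of~\cite{GPRS} trivially yields a kernel of size $2^{\cO(k\log k)}$, so that statement is tight up to a logarithm in the exponent.

Behind Theorem~\ref{thm:kernel} is our main structural result, which needs no complexity assumption. It says that the linkages of interval graphs can be prescribed at will, at the price of few terminals.

\begin{theorem}\label{thm:universal}
Given a nonempty set $R$ of permutations of $\{1,\dots,q\}$, one can construct in polynomial time an interval graph with distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$, where $k=2q+5\lceil\log_2|R|\rceil$, with the following property. A permutation $\pi$ of $\{1,\dots,q\}$ belongs to $R$ if and only if there are disjoint paths joining $s_i$ to $t_{\pi(i)}$ for all $i\le q$, and $s_i$ to $t_i$ for all $i>q$.
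\end{theorem}

We also consider the running time, and here our result covers two classical problems of Garey, Johnson, Miller, and Papadimitriou~\cite{GJMP}. In \CAC{}, we are given arcs of a circle and ask whether their intersection graph is $k$-colorable. In the \emph{word problem for products of symmetric groups} (\WP), we are given sets $X_1,\dots,X_m\subseteq\{1,\dots,k\}$ and a permutation $\pi$, and ask whether $\pi=\sigma_1\cdots\sigma_m$ for some permutations $\sigma_j$ of the sets $X_j$. Garey et al.\ showed that both problems are $\mathsf{NP}$-complete and solvable in time $k!\cdot n^{\cO(1)}$; see Simon~\cite{Simon} for tractable cases of \WP{}.

\begin{theorem}\label{thm:time}
A 3-CNF formula with $m$ clauses can be transformed in polynomial time into an equivalent instance with $k=\cO(m/\log m)$ of each of the following problems: \DP{} on interval graphs, \WP{}, and \CAC{}. Hence a $2^{o(k\log k)}n^{\cO(1)}$ time algorithm for any of them would solve \textsc{3-SAT} in time $2^{o(m)}$, contrary to the ETH.
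\end{theorem}

A bound of this shape was known for \DP{} on general graphs parameterized by treewidth~\cite{LMS}. Although the three problems behave alike with respect to time, the last two have much smaller kernels than Theorem~\ref{thm:kernel} leaves room for.

\begin{theorem}\label{thm:sqrt}
\WP{} and \CAC{}, parameterized by $k$, have kernels of size $2^{\cO(\sqrt k\log k)}$. All statements of Theorem~\ref{thm:kernel} hold for them, with $2^{o(\sqrt k)}$ in place of $2^{o(k)}$.
\end{theorem}

Table~\ref{tab} collects the bounds on kernels.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c}
Problem & Kernel & Excluded size\\ \hline
\DP{}, split & $\cO(k)$ vertices \cite{CGWZ} & \\
\DP{}, well-partitioned chordal & $\cO(k^2)$ vertices \cite{CGWZ} & \\
\DP{}, interval or chordal & $2^{\cO(k\log k)}$ \cite{GPRS} & $2^{o(k)}$ [T.\,\ref{thm:kernel}]\\ \hline
\WP{}, \CAC{} & $2^{\cO(\sqrt k\log k)}$ [T.\,\ref{thm:sqrt}] & $2^{o(\sqrt k)}$ [T.\,\ref{thm:sqrt}]
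\end{tabular}
\caption{Kernel sizes. The last column assumes that unsatisfiability has no nondeterministic circuits of size $2^{o(m)}$. Corollaries~\ref{cor:count} and~\ref{cor:count2} are unconditional counterparts.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Variants of the problem.}
Some authors allow terminals to coincide and ask for internally disjoint paths~\cite{AJKL,Heg}. All our instances have $2k$ distinct terminals, so the lower bounds apply to those variants as well, and to their set-restricted versions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless a base is given.

Permutations act on the right: $a\pi$ is the image of $a$, and in $\pi\sigma$ the permutation $\pi$ is applied first. The group of permutations of a finite set $W$ is $\Sym(W)$, and we call the elements of $W$ \emph{wires}. For $X\subseteq W$, we identify $\Sym(X)$ with the subgroup that fixes each wire outside $X$. For sets of permutations, $PP'=\{\pi\pi'\mid\pi\in P,\pi'\in P'\}$.

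A set of permutations is \emph{tight} if it has the form $\Sym(X_1)\cdots\Sym(X_m)\rho$ for a permutation $\rho$, and tight sets are always given in this form. As $\rho\Sym(X)=\Sym(X\rho^{-1})\rho$, a product of tight sets is tight. Membership in a tight set on $k$ wires is an instance of \WP{} with parameter $k$.

\begin{theorem}[Garey et al.~\cite{GJMP}]\label{thm:gjmp}
There are polynomial-time reductions in both directions between \WP{} and \CAC{} that preserve $k$.
\end{theorem}

A \emph{compression of size $f$} is a polynomial-time algorithm that maps an instance with parameter $k$ to a string of at most $f(k)$ bits, which belongs to a fixed language if and only if the instance is a \textsc{Yes}-instance. A \emph{kernel} is a compression into the problem itself. We may assume that $f$ is nondecreasing. \textsc{Set Cover} parameterized by the size of the universe is \WK-complete~\cite{HKSWW}. Thus a problem is \WK-hard if \textsc{Set Cover} reduces to it in polynomial time with a parameter polynomial in the size of the universe.

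A \emph{sparse formula of order $N$} is a CNF formula on the variables $x_1,\dots,x_N$ with exactly $N$ clauses, each of one to three literals, in which each literal occurs at most twice. A 3-CNF formula with $m$ clauses can be turned into an equisatisfiable sparse formula of order $4m$, as in~\cite{Tovey}: give each occurrence its own variable, tie the copies of each variable together by a cycle of implications, and pad with unit clauses on new variables.

\section{Strips and their linkage sets}\label{sec:strips}

A \emph{strip} on a set $W$ of wires is a finite family $F$ of closed intervals of positive length within a closed interval, its \emph{range}. Exactly $|W|$ members contain the left end of the range, and they are named $s_a$ for $a\in W$. Exactly $|W|$ members contain the right end, and they are named $t_a$ for $a\in W$. Intervals may be repeated, and one member may contain both ends. The \emph{linkage set} $\Pi(F)$ consists of all $\pi\in\Sym(W)$ such that the intersection graph of $F$ has pairwise disjoint paths $P_a$, $a\in W$, with $P_a$ joining $s_a$ to $t_{a\pi}$. Note that the intervals of each $P_a$ cover the range.

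\begin{lemma}\label{lem:strips}
The following can be done in polynomial time.
\begin{enumerate}
\item Given strips $F,F'$ on $W$, construct a strip with at most $|F|+|F'|$ intervals and linkage set $\Pi(F)\Pi(F')$.
\item Add a wire to a strip without changing its linkage set.
\item Given a tight set $P\subseteq\Sym(W)$, construct a strip on $W$ with linkage set $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), translate $F'$ so that its range begins at the point $p$ where that of $F$ ends, and merge each $t_a\in F$ with $s_a\in F'$. Path systems in $F$ and $F'$ combine to one in the new strip. Conversely, only the $|W|$ merged intervals contain $p$, so each of $|W|$ disjoint paths across the new strip uses exactly one of them. The intervals before it on the path lie to the left of $p$, and those after it lie to the right. Hence the system splits into one in $F$ and one in $F'$.

For (ii), add the whole range as a new member $s_a=t_a$.

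For (iii), by (i) it suffices to treat $\{\rho\}$ and $\Sym(X)$. For the former, take $|W|$ copies of $[0,1]$ with $s_a=t_{a\rho}$. For the latter, let $s_a=[0,1]$ and $t_a=[1,2]$ if $a\in X$, and $s_a=t_a=[0,2]$ otherwise.
\end{proof}

Appending the strip for $\Sym(\{a\})$ for each wire $a$ makes all terminals distinct. So the question whether $\pi\in\Pi(F)$ is an instance of \DP{} on an interval graph with $k=|W|$.

Let $Q\subseteq W$. We say that $P\subseteq\Sym(W)$ \emph{presents} $R\subseteq\Sym(Q)$ if $P\cap\Sym(Q)=R$. The wires in $W\setminus Q$ are then called \emph{auxiliary}. A strip presents $R$ if its linkage set does.

\begin{observation}\label{obs:product}
For $j\in[s]$, let $P_j\subseteq\Sym(Q_j\cup A_j)$ present $R_j\subseteq\Sym(Q_j)$, where $Q_j\subseteq Q$, and $Q,A_1,\dots,A_s$ are pairwise disjoint. Then $P_1\cdots P_s$ presents $R_1\cdots R_s\subseteq\Sym(Q)$.
\end{observation}

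Indeed, only the $j$-th factor can move a wire of $A_j$, so a product fixes such a wire if and only if its $j$-th factor does.

\section{Presenting arbitrary sets of permutations}\label{sec:universal}

In this section we prove Theorem~\ref{thm:universal}. Subsection~\ref{sub:game} describes a game that is played in a strip with one more interval than its paths need. Subsection~\ref{sub:linear} uses the game to present any set $R$. In Subsection~\ref{sub:tight} we present $R$ by a tight set, which takes more wires.

\subsection{A game with one spare interval}\label{sub:game}

Let $\omega=w_1\dots w_m$ be a sequence of wires of $W$. The \emph{places} of the game are the wires and one spare place $\ast$. At the start, token $a$ stands on wire $a$ and $\ast$ is empty, and at all times exactly one place is empty. In step $j\in[m]$, the token on $w_j$, if there is one, may move to the empty place. The step is \emph{active} if a token moves, and \emph{idle} otherwise. After step $m$, the token on $\ast$, if there is one, moves to the empty place. The \emph{outcome} is the permutation that sends each token to its final wire.

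\begin{lemma}\label{lem:game}
There is a strip $F(\omega)$ on $W$ with $|W|+m+1$ intervals whose linkage set is the set of outcomes of the game on $\omega$.
\end{lemma}
\begin{proof}
For each wire $a$, cut $[-1,m+2]$ into closed intervals at the points $j$ with $w_j=a$. These intervals belong to the place $a$; the first is $s_a$ and the last is $t_a$. Add the interval $[0,m+1]$, which belongs to $\ast$. For $0\le j\le m$, each place has exactly one interval containing $(j,j+1)$. The intervals containing $(m+1,m+2)$ are the $t_a$. We regard the final move as step $m+1$.

Given a play, assign to each token, for $0\le j\le m+1$, the interval containing $(j,j+1)$ of the place it occupies after $j$ steps. Consecutive intervals of a token intersect. A token leaves an interval only at its right endpoint, so no interval is assigned to two tokens. If $\pi$ is the outcome, we obtain disjoint connected sets containing $s_a$ and $t_{a\pi}$, so $\pi\in\Pi(F(\omega))$.

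Conversely, let the paths $P_a$ witness $\pi\in\Pi(F(\omega))$. Token $a$ starts on $s_a$, and whenever its interval ends at a point $j\le m+1$, it passes to an interval of $P_a$ containing $(j,j+1)$. Only one interval ends at $j$, namely one of $w_j$, or that of $\ast$ if $j=m+1$. As the paths are disjoint, the tokens always occupy distinct places, so this is a legal play. Token $a$ ends on some $t_b\in P_a$. Each $t_b$ is an end of one of the paths, so $b=a\pi$.
\end{proof}

\subsection{A linear number of wires}\label{sub:linear}

The idea is that a single demand can stop the game for a long time. Suppose that the token of a wire $u$ must end on a wire $v$, that each of these wires has only one step, and that the step of $v$ comes first. Then $v$ must be kept empty between the two steps, and nobody can move meanwhile. We list the elements of $R$ at the leaves of a binary tree, and use such demands to switch off one subtree on each level. This recursive layout follows the composition of Bodlaender et al.\ for \textsc{Disjoint Factors}~\cite{BTY}. There, a terminal is made adjacent to selected vertices far apart on a long path, which creates long induced cycles; here, the empty place takes over that role.

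By the remark after Lemma~\ref{lem:strips}, the next proposition proves Theorem~\ref{thm:universal}.

\begin{proposition}\label{prop:linear}
Let $R\subseteq\Sym([q])$ be nonempty and $h=\lceil\log|R|\rceil$. One can construct in polynomial time a strip on $2q+5h$ wires that presents $R$.
\end{proposition}
\begin{proof}
Write $R=\{\pi_z\mid z\in\{0,1\}^h\}$, with repetitions if necessary. The wires are $i$ and $o_i$ for $i\in[q]$, and $u_{d,0},u_{d,1},v_{d,0},v_{d,1},e_d$ for $d\in[h]$. For binary strings $z$ of length at most $h$, define
\[
\omega_z=\begin{cases}
o_{1\pi_z}\ 1\ \ o_{2\pi_z}\ 2\ \ \dots\ \ o_{q\pi_z}\ q & \text{if } |z|=h,\\
v_{d,0}\ \omega_{z0}\ u_{d,0}\ \ v_{d,1}\ \omega_{z1}\ u_{d,1} & \text{if } |z|=d-1<h.
\end{cases}
\]
Let $\omega$ be the sequence for the empty string. We regard each $\omega_z$ as a specific block of steps of $\omega$. The wires $e_d$ do not occur in $\omega$, so every outcome fixes them. Let
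\[
A=\prod_{d\in[h]}\Sym(\{u_{d,0},e_d\})\Sym(\{u_{d,1},e_d\}),\qquad
B=\prod_{d\in[h]}\Sym(\{v_{d,0},e_d\})\Sym(\{v_{d,1},e_d\}).
\]
Let $Y$ consist of $[q]$ and all wires $u_{d,c}$ and $e_d$. Let $\iota$ be the involution that exchanges $i$ with $o_i$ and $u_{d,c}$ with $v_{d,c}$, for all $i,d,c$. By Lemmas~\ref{lem:strips} and~\ref{lem:game}, we can construct a strip with linkage set
\[
P=A\cdot\Pi(F(\omega))\cdot B\cdot\Sym(Y)\cdot\iota .
\]
We write its elements as $\alpha\gamma\beta\eta\iota$ accordingly.

First we show that $\pi_z\in P$ for each $z$. In the game on $\omega$, make all steps of $\omega_z$ active. For each $d$, let $c=1-z_d$, and make the steps $v_{d,c}$ and $u_{d,c}$ of $\omega_{z_1\dots z_{d-1}}$ active. All other steps are idle. No wire has two active steps, so in each active step the original token of a wire moves to the place vacated last, and stays there. The outcome $\gamma$ thus maps $i$ to $o_{i\pi_z}$ and $u_{d,1-z_d}$ to $v_{d,1-z_d}$. Let $\alpha$ exchange $u_{d,z_d}$ with $e_d$, and let $\beta$ exchange $v_{d,z_d}$ with $e_d$, for all $d$. Then $\alpha\gamma\beta$ maps each $i$ to $o_{i\pi_z}$ and each $u_{d,c}$ to $v_{d,c}$. It maps the remaining wires onto $Y$, and so does $\iota$. Hence we can choose $\eta\in\Sym(Y)$ such that $\alpha\gamma\beta\eta$ agrees with $\iota$ on these wires. Now $\alpha\gamma\beta\eta\iota=\pi_z$.

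For the converse, suppose that $\pi=\alpha\gamma\beta\eta\iota\in\Sym([q])$. Since $\alpha$ fixes each $i$, $\beta$ fixes each $o_i$, and $\eta$ fixes each $o_i$ and each $v_{d,c}$, we have
\begin{equation}\label{eq:demands}
i\gamma=o_{i\pi}\quad\text{and}\quad u_{d,c}\,\alpha\gamma\beta=v_{d,c}\qquad\text{for all } i,d,c.
\end{equation}

\begin{claim}\label{cl:lock}
For each $d\in[h]$, there are bits $c_d\le c_d'$ such that $u_{d,c_d'}\,\gamma=v_{d,c_d}$.
\end{claim}
\begin{claimproof}
We omit the index $d$. By~\eqref{eq:demands}, $\gamma$ maps $u_c\alpha$ to $v_c\beta^{-1}$. The order of the factors in $A$ and $B$ gives
\[
u_0\alpha\in\{u_0,u_1,e\},\quad v_0\beta^{-1}\in\{v_0,e\},\qquad
u_1\alpha\in\{u_1,e\},\quad v_1\beta^{-1}\in\{v_0,v_1,e\}.
\]
Recall that $\gamma$ fixes $e$. If $u_0\alpha\ne e$, then $\gamma$ maps $u_0$ or $u_1$ to $v_0$. Otherwise $u_1\alpha=u_1$, and $\gamma$ maps $u_1$ to $v_0$ or $v_1$.
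\end{claimproof}

Fix a play with outcome $\gamma$, and define $z\in\{0,1\}^h$ by $z_d=1-c_d$.

\begin{claim}\label{cl:idle}
For $0\le d\le h$, if a wire occurs in $\omega_{z_1\dots z_d}$, then all its active steps lie in this block.
\end{claim}
\begin{claimproof}
This is trivial for $d=0$. Let $d\ge1$ and $y=z_1\dots z_{d-1}$, and write $u=u_{d,c_d'}$ and $v=v_{d,c_d}$. Each of $u$ and $v$ has one step in $\omega_y$, and by induction its other steps are idle. Since $c_d\le c_d'$, the block $\omega_{yc_d}$ comes after this step of $v$ and before this step of $u$.

Token $u$ ends on $v$, so the original token of $v$ leaves in the step of $v$. A token that arrives on $v$ later can never leave, so it must be token $u$. But token $u$ does not move before the step of $u$. Therefore $v$ is the empty place throughout $\omega_{yc_d}$, and all steps of that block are idle. Within $\omega_y$, the wires of $\omega_{yz_d}$ occur only in $\omega_{y0}$ and $\omega_{y1}$, so the claim follows.
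\end{claimproof}

By Claim~\ref{cl:idle}, the only step of a wire $i$ or $o_i$ that can be active is its step in $\omega_z$. By~\eqref{eq:demands}, none of these wires keeps its token, so all steps of $\omega_z$ are active. Token $i$ therefore moves to the place vacated in the preceding step, which is $o_{i\pi_z}$, and it stays there. Comparing with~\eqref{eq:demands}, we get $\pi=\pi_z\in R$.
\end{proof}

Following~\cite{WZ}, two graphs with a common set of terminals are \emph{linkage-equivalent} if the same sets of pairs of terminals can be joined by disjoint paths in both.

\begin{corollary}\label{cor:count}
For each $k$, there is an interval graph with $2k$ terminals such that every linkage-equivalent graph, chordal or not, has $2^{\Omega(k)}$ vertices.
\end{corollary}
\begin{proof}
We may assume that $q=\lfloor k/7\rfloor\ge4$. Fix $2^q$ permutations of $[q]$. By Proposition~\ref{prop:linear}, their nonempty subsets give $2^{2^q}-1$ pairwise inequivalent interval graphs with $2k$ terminals. Graphs on at most $n$ vertices fall into at most $2^{n^2}$ equivalence classes.
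\end{proof}

\subsection{Presentations by tight sets}\label{sub:tight}

Without the spare interval, it is convenient to work with digraphs. A \emph{network with $r$ ports} is an acyclic digraph $D$, possibly with parallel arcs, with distinct nodes $s_1,\dots,s_r,t_1,\dots,t_r$. We let $\Pi(D)$ be the set of $\pi\in\Sym([r])$ for which there are arc-disjoint paths from $s_i$ to $t_{i\pi}$, $i\in[r]$. The \emph{excess} of $D$ is
\[
\exc(D)=\sum_v\max\{0,\deg^+(v)-\deg^-(v)\}=\sum_v\max\{0,\deg^-(v)-\deg^+(v)\}.
\]
Adding an arc raises the excess by at most one. The next lemma is the balancing argument used in~\cite{GJMP,Vygen}, with the number of wires made explicit.

\begin{lemma}\label{lem:balance}
Given a network $D$ with $r$ ports, one can construct in polynomial time a tight set on at most $\exc(D)+2r$ wires that presents $\Pi(D)$.
\end{lemma}
\begin{proof}
By attaching $2r$ pendant arcs, we may assume that each $s_i$ is a source and each $t_i$ a sink, all of degree one. Let $k\le\exc(D)+2r$ be the resulting excess. Add a source $s^*$ with $k-r$ arcs and a sink $t^*$ with $k-r$ arcs, so that every node other than $s^*$, $t^*$ and the $s_i,t_i$ has equal in- and out-degree. The arcs now decompose into $k$ paths from sources to sinks. These paths are our wires, and wire $i$ starts at $s_i$ for $i\le r$. Order the nodes topologically with $t^*$ last, and let $X_j$ be the set of wires containing the $j$-th node. Let $\rho$ be a permutation that maps the wire ending at $t_i$ to $i$, for each $i\le r$. Put $P=\Sym(X_1)\cdots\Sym(X_m)\rho$.

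At a balanced node, an element of $\Sym(X_j)$ is the same as a bijection from the incoming to the outgoing arcs. Following these bijections shows that $P\cap\Sym([r])\subseteq\Pi(D)$. Conversely, take paths witnessing $\pi\in\Pi(D)$. The other arcs decompose into $k-r$ paths from $s^*$ to $t^*$, and all these paths define a bijection at each balanced node. With the last factor, which permutes the wires ending at $t^*$ freely, we make the product fix every wire outside $[r]$. Hence $\pi\in P$.
\end{proof}

The point of the following lemma is that it takes the maximum of the two excesses, and not their sum.

\begin{lemma}\label{lem:union}
Given networks $D_0,D_1$ with $r$ ports, one can add $\cO(r)$ nodes and some arcs to their disjoint union to obtain a network $D$ with $r+2$ ports such that
\[
\Pi(D)\cap\Sym([r])=\Pi(D_0)\cup\Pi(D_1)\quad\text{and}\quad\exc(D)\le\max\{\exc(D_0),\exc(D_1)\}+10r+7.
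\]
\end{lemma}
\begin{proof}
While $D_0$ has a node with more incoming than outgoing arcs and $D_1$ has a node with more outgoing than incoming arcs, add an arc from the former to the latter. Each such arc lowers the excess of the union by one, and the process ends with excess $\max\{\exc(D_0),\exc(D_1)\}$.

Denote the ports of $D_b$ by $s_i^b,t_i^b$. All other nodes named below are new. Add the arcs of the following paths, each arc only once:
\begin{gather*}
s_i\,x_i\,x_i'\,s_i^0,\qquad s_i\,s_i^1,\qquad t_i^0\,t_i,\qquad t_i^1\,y_i\,y_i'\,t_i\qquad(i\in[r]),\\
X=s_{r+1}\,x_1\,x_1'\dots x_r\,x_r'\,t_{r+1},\qquad Y=s_{r+2}\,y_1\,y_1'\dots y_r\,y_r'\,t_{r+2},\\
s_{r+1}\,e\,e'\,t_{r+1},\qquad s_{r+2}\,e\,e'\,t_{r+2}.
\end{gather*}
These are $10r+7$ arcs, and the result $D$ is acyclic. A path system in $D_0$ extends to $D$ by routing pair $r+1$ through $ee'$ and pair $r+2$ along $Y$. A path system in $D_1$ extends by routing pair $r+1$ along $X$ and pair $r+2$ through $ee'$.

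Conversely, let $P_1,\dots,P_{r+2}$ witness $\pi\in\Pi(D)\cap\Sym([r])$. The only path from $s_{r+1}$ to $t_{r+1}$ that avoids $ee'$ is $X$, and the only such path from $s_{r+2}$ to $t_{r+2}$ is $Y$. So $P_{r+1}=X$ or $P_{r+2}=Y$.

If $P_{r+1}=X$, then each $P_i$ with $i\le r$ enters $D_1$ at $s_i^1$, and leaves it along $t^1_{j}y_{j}y_{j}'$ for some $j=j(i)\le i\pi$. The indices $j(i)$ are distinct, so summing over $i$ gives $j(i)=i\pi$. Hence $\pi\in\Pi(D_1)$.

If $P_{r+2}=Y$, then each $P_i$ with $i\le r$ ends with the arc $t^0_{i\pi}t_{i\pi}$. It avoids $D_1$, from which $D_0$ cannot be reached, and it enters $D_0$ along $x_jx_j's_j^0$ for some $j=j(i)\ge i$. As before, $j(i)=i$, so $\pi\in\Pi(D_0)$.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $R\subseteq\Sym([q])$ be nonempty and $h=\lceil\log|R|\rceil$. One can construct in polynomial time a tight set on $\cO((q+h)(h+1))$ wires that presents $R$.
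\end{proposition}
\begin{proof}
For $\pi\in R$, the network with the arcs $s_it_{i\pi}$ has excess $q$, and $\pi$ is its only permutation. Put these networks at the leaves of a complete binary tree of height $h$, and apply Lemma~\ref{lem:union} at each inner node. The network $D$ at the root has $q+2h$ ports and excess at most $q+h(10(q+2h)+7)$, and $\Pi(D)\cap\Sym([q])=R$. Now apply Lemma~\ref{lem:balance}.
\end{proof}

\section{Shortening products of symmetric groups}\label{sec:shorten}

We now prove the upper bound of Theorem~\ref{thm:sqrt}. A \emph{word} on a set $K$ of wires is a sequence $w$ of transpositions of $K$, its \emph{letters}. We let $\gen w$ be the set of products of subsequences of $w$. By bubble sort, $\Sym(X)=\gen w$ for a word of length $\binom{|X|}{2}$. So \WP{} is the problem of deciding whether $\pi\in\gen w$.

\begin{proposition}\label{prop:shorten}
Given a word $w$ on $k$ wires, one can find in polynomial time a subsequence $w'$ of length $k^{\cO(\sqrt k)}$ with $\gen{w'}=\gen w$.
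\end{proposition}

Again we let token $a$ start on wire $a$. A \emph{routing} of $w$ decides for each letter whether or not to exchange the tokens on its two wires. In either case, we say that these two tokens \emph{meet} at the letter. The outcomes of the routings are the elements of $\gen w$.

\begin{observation}\label{obs:flip}
Consider a routing with outcome $\pi$, in which the tokens $a_j,b_j$ meet at the $j$-th letter. Reversing the decisions at the letters $j_1<\dots<j_s$ gives the outcome $(a_{j_1}\,b_{j_1})\cdots(a_{j_s}\,b_{j_s})\,\pi$.
\end{observation}

To see this, reverse the decisions from last to first. Each reversal exchanges the remaining routes of two tokens, and does not affect earlier meetings.

Let $k\ge2$, $q=\lceil\sqrt k\rceil$, and $2q<|K|\le k$. The \emph{graph} of a word on $K$ has vertex set $K$ and the letters as edges. The word is \emph{heavy} if its graph has a component with more than $|K|-q$ vertices, and \emph{light} otherwise. The key fact is that polynomially many heavy words mix almost all tokens completely.

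\begin{lemma}\label{lem:mix}
Let $w$ be a concatenation of $2k^6$ heavy words on $K$. For each $\pi\in\gen w$, there is a set $C\subseteq K$ with $|K\setminus C|\le2q$ and $\pi\Sym(C)\subseteq\gen w$.
\end{lemma}
\begin{proof}
We first construct one routing in which many tokens meet.

\begin{claim}\label{cl:pair}
For each concatenation of $k^2$ heavy words, there is a set $X$ of more than $|K|-q$ wires such that any two tokens starting on $X$ meet in some routing.
\end{claim}
\begin{claimproof}
While reading the word, let $S(x)$ be the set of wires that token $x$ can currently occupy. This set never shrinks, and it grows whenever it contains exactly one wire of the next letter. The sets grow fewer than $k^2$ times in total, so during one of the heavy words none of them grows. At that time, each $S(x)$ is a union of components of the graph of this heavy word. Let $X$ be its large component.

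For distinct $x,y\in X$, we have $x\in S(x)$ and hence $y\in S(x)$. Take a routing that brings token $x$ to wire $y$, and omit all exchanges that do not move token $x$. Token $y$ is still displaced, so it meets token $x$.
\end{claimproof}

\begin{claim}\label{cl:mixer}
Each concatenation $v$ of $2k^4$ heavy words has a routing whose outcome $\rho$ satisfies $\Sym(C)\rho\subseteq\gen v$ for some $C$ with $|K\setminus C|\le 2q$.
\end{claim}
\begin{claimproof}
Divide the first $k^4$ heavy words into $k^2$ segments as in Claim~\ref{cl:pair}, and route them in order. At the start of a segment, consider the tokens on its set $X$. If two of them have not yet met, route the segment so that they meet. There are fewer than $k^2$ pairs of tokens, so at the start of some segment all these tokens have met pairwise. Do the same in the second half of $v$, counting only the meetings in that half.

The two sets of tokens found in this way intersect in a set $C$ with $|K\setminus C|\le2q$, and any two tokens of $C$ meet in both halves. Each permutation of $C$ is a product of two involutions of $C$, and an involution is a product of disjoint transpositions in any order. By Observation~\ref{obs:flip}, we can realize the first involution in the first half and the second one in the second half.
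\end{claimproof}

Divide $w$ into $k^2$ parts as in Claim~\ref{cl:mixer}, and call the concatenation of their routings the \emph{reference}. Among the routings with outcome $\pi$, choose one that differs from the reference at the fewest letters. No pair of tokens meets at two of these letters, since by Observation~\ref{obs:flip} reversing both decisions would preserve the outcome. So there are fewer than $k^2$ such letters, and on some part the routing equals the reference. With $\rho$ and $C$ taken from that part, we have $\pi=\pi_1\rho\pi_2$ and
\[
\pi\Sym(C\rho\pi_2)=\pi_1\Sym(C)\rho\pi_2\subseteq\gen w. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shorten}]
For a word $v$ on a set $K$ of at most $k$ wires, let
\[
\Rel(v)=\{(\mathbf x,\mathbf x\sigma)\mid\mathbf x\in K^{2q},\ \sigma\in\gen v\},
\]
where $\sigma$ acts on each coordinate. For a letter $\tau$, the set $\Rel(v\tau)$ contains $\Rel(v)$ and is determined by $\Rel(v)$ and $\tau$. To \emph{prune} $v$, read it from left to right and keep only the letters that enlarge this set. The result $v'$ has at most $k^{4q}$ letters, and $\Rel(v')=\Rel(v)$.

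We shorten a word $w$ on $K$ by recursion on $|K|$, keeping $k$ and $q$ fixed. If $|K|\le2q$, then pruning preserves $\gen w$, and we are done. Otherwise, repeatedly cut off the shortest heavy prefix, until either $2k^6$ prefixes have been cut off or the rest is light. Write $w=uv$, where $v$ is the rest.

In the first case, we replace $v$ by the pruned word $v'$. To see that $\gen{uv'}=\gen{uv}$, let $\pi\in\gen u$ and $\sigma\in\gen v$. Take $C$ for $u$ and $\pi$ from Lemma~\ref{lem:mix}. Some $\sigma'\in\gen{v'}$ agrees with $\sigma$ on the at most $2q$ wires outside $C$. Then $\sigma\sigma'^{-1}\in\Sym(C)$, so $\pi\sigma=(\pi\sigma\sigma'^{-1})\sigma'\in\gen u\gen{v'}$.

Each prefix that we cut off is a light word followed by one letter. So in both cases it remains to shorten at most $2k^6+1$ light words. Letters in different components of the graph of a word commute. We can therefore shorten a light word by recursing on each component, which has at most $|K|-q$ wires. The maximum length $f(c)$ of the output for at most $c$ wires satisfies $f(c)\le k^{4q}$ for $c\le2q$, and otherwise
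\[
f(c)\le(2k^6+1)\bigl(k\,f(c-q)+1\bigr)+k^{4q}.
\]
The recursion has depth at most $\sqrt k$, so $f(k)=k^{\cO(\sqrt k)}$. The running time is $k^{\cO(\sqrt k)}|w|^{\cO(1)}$. This is polynomial if $|w|\ge k^{\sqrt k}$, and a shorter word is returned unchanged.
\end{proof}

The square root is necessary, by the following consequence of Proposition~\ref{prop:tight}.

\begin{corollary}\label{cor:count2}
For large $k$, there is a word $w$ on $k$ wires such that each word $w'$ with $\gen{w'}=\gen w$ has length $2^{\Omega(\sqrt k)}$.
\end{corollary}
\begin{proof}
Counting as in Corollary~\ref{cor:count} with $q=\Theta(\sqrt k)$, we find $2^{2^{\Omega(\sqrt k)}}$ tight sets on $k$ wires. Words of length at most $m$ account for at most $k!\,k^{2m}$ sets of the form $\gen w\rho$.
\end{proof}

\section{Algorithmic applications}\label{sec:applications}

By Section~\ref{sec:universal}, we may now use products of arbitrary, explicitly listed sets of permutations in reductions. In Subsection~\ref{sub:kernels} we use them to prove Theorems~\ref{thm:kernel} and~\ref{thm:sqrt}. Theorem~\ref{thm:time} requires us to reuse auxiliary wires, which we do in Subsection~\ref{sub:time}.

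\subsection{Lower bounds for kernels}\label{sub:kernels}

We begin with a composition. As in~\cite{DLS}, binary identifiers ensure that two choices refer to the same input.

\begin{lemma}\label{lem:compose}
Given $2^h$ sparse formulas of order $N$, one can construct in polynomial time an instance of \DP{} on an interval graph with $k=\cO(N+h)$, and an instance of \WP{} with $k=\cO((N+h)(h+1))$, each of which is a \textsc{Yes}-instance if and only if one of the formulas is satisfiable.
\end{lemma}
\begin{proof}
Denote the formulas by $\varphi_z$, $z\in\{0,1\}^h$. A \emph{slot} is an ordered pair of new wires. We create two slots for each of the $2N$ literals, three slots for each clause index $j\in[N]$, and $h$ address slots. For a set $Z$ of slots, $f_Z$ exchanges the two wires of each slot in $Z$. For a variable $x$ and a clause index $j$, let
\begin{align*}
V_x&=\{f_Z\mid Z\text{ is a set of slots of }x\text{, or a set of slots of }\neg x\},\\
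C_j&=\{f_Z\mid Z\text{ is a nonempty set of slots of }j\}.
\end{align*}
Fix $z$. For each occurrence of a literal in the $j$-th clause of $\varphi_z$, match a slot of that literal with a slot of $j$, using no slot twice. Let $\mu_z$ be the involution that exchanges matched slots, first wire with first and second with second. Let $g_z=f_Z$, where $Z$ contains the $d$-th address slot exactly when $z_d=1$. Put $T=\{\mu_zg_z\mid z\in\{0,1\}^h\}$ and
\[
R=V_{x_1}\cdots V_{x_N}\cdot T\cdot C_1\cdots C_N\cdot T.
\]

The elements of $R$ are the products $f_X\mu_zg_zf_Y\mu_yg_y$, where $X$ is a set of literal slots that belong to no two opposite literals, and $Y$ is a set of clause slots containing a slot of each index. Such a product fixes the address wires if and only if $y=z$. In that case it equals $f_Xf_{Y\mu_z}$, which is the identity if and only if $X=Y\mu_z$. Since $\mu_z$ fixes the unmatched clause slots, this says that all slots of $Y$ are matched and $X$ is the set of their partners. Such $X$ and $Y$ exist if and only if one can select a literal from each clause of $\varphi_z$ without selecting opposite literals. So $\id\in R$ if and only if some $\varphi_z$ is satisfiable.

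Finally, present each factor of $R$ by Proposition~\ref{prop:linear}, or by Proposition~\ref{prop:tight} for \WP{}, and apply Observation~\ref{obs:product} and Lemma~\ref{lem:strips}. The sets $V_x$ and $C_j$ act on at most eight wires, and each needs $\cO(1)$ auxiliary wires. The two copies of $T$ have $2^h$ elements and act on $14N+2h$ wires. This gives the stated bounds.
\end{proof}

We need the argument of Fortnow and Santhanam~\cite{FS} in a quantitative form, so we repeat it.

\begin{lemma}[Cf.~\cite{FS}]\label{lem:fs}
Fix a language $\mathcal L$ and a polynomial-time algorithm. Let $N$ and $h$ be such that the algorithm maps each list of $2^h$ sparse formulas of order $N$ to a string of at most $2^h$ bits, which is in $\mathcal L$ if and only if one of the formulas is satisfiable. Then the unsatisfiable sparse formulas of order $N$ are recognized by a nondeterministic circuit of size $(2^hN)^{\cO(1)}$.
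\end{lemma}
\begin{proof}
Let $H=2^h$, and let $U$ be a nonempty set of unsatisfiable sparse formulas of order $N$. There are at most $4^H$ outputs, so some string outside $\mathcal L$ is the output of at least $(|U|/4)^H$ lists from $U^H$. At least $|U|/4$ formulas occur in these lists. Starting with the set of all unsatisfiable formulas, we record this string, remove those formulas from $U$, and repeat. As there are $2^{\cO(N\log N)}$ formulas, we record $\cO(N\log N)$ strings. The circuit guesses a list containing its input, and accepts if the output on this list is a recorded string.
\end{proof}

\begin{lemma}\label{lem:wk}
\WP{} and \DP{} on interval graphs are \WK-hard.
\end{lemma}
\begin{proof}
Consider an instance of \textsc{Set Cover} that asks whether at most $b$ members of a family $\mathcal F$ cover $[n]$. We may assume that $b\le n$. For $i\in[n]$, let $\kappa_i$ be a cyclic permutation of $n+1$ new wires. Let
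\[
T=\Bigl\{\prod\nolimits_{i\in S}\kappa_i\Bigm|S\in\mathcal F\cup\{\emptyset\}\Bigr\}\quad\text{and}\quad R_i=\{\kappa_i^{-j}\mid j\in[n]\}.
\]
A choice of $b$ sets covers each element between $0$ and $n$ times, and $R_i$ can cancel the resulting power of $\kappa_i$ exactly when this number is not $0$. So $\id\in T^bR_1\cdots R_n$ if and only if there is a cover. Since $\log|T|\le n$, Proposition~\ref{prop:tight} and Observation~\ref{obs:product} turn this into an instance of \WP{} with $n^{\cO(1)}$ wires. Lemma~\ref{lem:strips}(iii) gives the instance of \DP{}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
\WK-hardness is Lemma~\ref{lem:wk}. Suppose that there is a compression of size $2^{g(k)}$ with $g(k)=o(k)$. There is a constant $c$ such that, for all $h\le N$, the instance of \DP{} in Lemma~\ref{lem:compose} has $k\le cN$. Take $h=\lceil g(cN)\rceil$, which is at most $N$ for large $N$. Composing and then compressing, we meet the conditions of Lemma~\ref{lem:fs}. With $N=4m$, unsatisfiability of 3-CNF formulas with $m$ clauses has nondeterministic circuits of size
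\[
2^{\cO(g(4cm))}\,m^{\cO(1)}=2^{o(m)}.
\]
If the compression is polynomial, then we can take $g(k)=\cO(\log k)$. The circuits then have polynomial size, which implies \collapse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
By Theorem~\ref{thm:gjmp}, it suffices to consider \WP{}. The kernel is given by Proposition~\ref{prop:shorten}, and \WK-hardness by Lemma~\ref{lem:wk}. For $h\le N$, the instance of \WP{} in Lemma~\ref{lem:compose} has $k\le cN^2$ for a constant $c$. If $g(k)=o(\sqrt k)$, then $h=\lceil g(cN^2)\rceil=o(N)$, and the previous proof applies.
\end{proof}

\subsection{A lower bound for the running time}\label{sub:time}

A permutation of $k$ wires can store $\Theta(k\log k)$ bits, a fact that also underlies the lower bounds in~\cite{Cyg,LMS}. We write these bits into the permutation in logarithmically many phases, and erase them in as many further phases.

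By Proposition~\ref{prop:tight}, there is a constant $c\ge8$ such that each nonempty set of permutations of at most eight wires is presented by a tight set on at most $c$ wires. Throughout this subsection, $\varphi$ is a sparse formula of large order $N$, and $L=\lfloor\frac14\log_cN\rfloor$. Note that $2^L\le c^{2L}\le\sqrt N$.

\begin{lemma}\label{lem:phases}
One can compute in polynomial time a set $Q$ of $\cO(N/L)$ wires and nonempty sets $R_j\subseteq\Sym(Q_j)$ for $j\in[2N]$, with $Q_j\subseteq Q$ and $|Q_j|\le8$, such that the following hold.
\begin{enumerate}
\item The indices are divided into $2L$ consecutive \emph{phases} of size $\cO(N/L)$, and the sets $Q_j$ of each phase are pairwise disjoint.
\item $\id\in R_1\cdots R_{2N}$ if and only if $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide the variables evenly into $L$ groups. The \emph{type} of a clause is the list of the groups of its variables, so there are at most $(L+1)^3$ types. Distribute the clauses of each type evenly among $L$ clause groups. Each clause group has at most $N/L+(L+1)^3$ clauses. For all $i,j\in[L]$, the number of occurrences of variables of group $i$ in clauses of group $j$ is at most
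\[
p=4\lceil N/L\rceil/L+3(L+1)^3=\cO(N/L^2).
\]

Let $r=\lceil p/2^{L-1}\rceil$. For each $s\in\{2,\dots,2L\}$, let $B_s$ be a copy of $[r]\times\{0,1\}^L$, and let $Q$ be the union of these copies. Then $|Q|\le2L(2p+2^L)=\cO(N/L)$. An \emph{$i$-switch} of $B_s$ is a transposition of two of its elements that differ only in the $i$-th bit. There are at least $p$ such switches, and they are pairwise disjoint. To each occurrence of a variable of group $i$ in a clause of group $j$, assign its own $i$-switch of $B_{i+j}$. (Sorting pairs by their sum makes them nested, as in the usual book embedding of a complete graph.)

The set for a variable $x$ contains, for each set of occurrences of $x$ that all have the same sign, the product of their switches. The set for a clause contains, for each nonempty set of its occurrences, the product of their switches. The phases are the variable groups $1,\dots,L$, followed by the clause groups $1,\dots,L$. On $B_s$, variable group $i$ uses only $i$-switches, and clause group $j$ uses only $(s-j)$-switches. This proves (i).

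An element of the product acts on $B_s$ as $b_1\cdots b_L\,b_L'\cdots b_1'$, where $b_i$ and $b_i'$ are the products of the $i$-switches of $B_s$ chosen by the variables and by the clauses, respectively. This is the identity if and only if $b_1\cdots b_L=b_1'\cdots b_L'$. Now we use that paths in a butterfly network are unique. If $b_1\cdots b_L$ maps $(a,x)$ to $(a,y)$, then $b_1\cdots b_i$ maps it to $(a,y_1\dots y_ix_{i+1}\dots x_L)$. So the product determines all its factors, and the condition is that $b_i=b_i'$ for all $i$. Hence the identity is obtained exactly when the variables and the clauses choose the same set of occurrences. Such a choice exists if and only if $\varphi$ is satisfiable.
\end{proof}

Giving each $R_j$ its own auxiliary wires would take $\Theta(N)$ wires. Since there are few phases, each token can reach only a small part of all wires, and this lets us draw the auxiliary wires from a common pool.

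\begin{proof}[Proof of Theorem~\ref{thm:time}]
Turn the input into a sparse formula $\varphi$ of order $N=4m$, and apply Lemma~\ref{lem:phases}. Let $M$ be the maximum size of a phase and $\Delta=c^{2L}$. Let $A$ be a set of $cM+2c\Delta+1=\cO(N/L)$ new wires.

For $j=1,\dots,2N$ in order, we choose a set $A_j\subseteq A$ such that $W_j=Q_j\cup A_j$ has $c$ elements. Say that $x$ \emph{reaches $y$ before $j$} if some element of $\Sym(W_1)\cdots\Sym(W_{j-1})$ maps $x$ to $y$. We maintain two conditions.
\begin{enumerate}[label=(\alph*)]
\item The sets $W_j$ of each phase are pairwise disjoint.
\item No $a\in A_j$ reaches an element of $W_j\setminus\{a\}$ before $j$.
\end{enumerate}
By (a), each wire reaches at most $\Delta$ wires before $j$, and is reached by at most $\Delta$ wires. We pick the elements of $A_j$ one at a time. Each time, we avoid the at most $cM$ wires already used in the phase, and the at most $2c\Delta$ wires that reach, or are reached by, a wire already in $W_j$. The size of $A$ makes this possible, and it ensures (a) and (b).

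Let $P_j\subseteq\Sym(W_j)$ be a tight set that presents $R_j$. If $\id\in R_1\cdots R_{2N}$, then $\id\in P_1\cdots P_{2N}$. Conversely, let $\sigma_1\cdots\sigma_{2N}=\id$ with $\sigma_j\in P_j$. For $a\in A$, put $a_j=a\sigma_1\cdots\sigma_j$. We show that $a_j=a$ by downward induction, starting from $j=2N$. Suppose that $a_j=a$. If $a\notin W_j$, then $\sigma_j$ fixes $a$, so $a_{j-1}=a$. If $a\in W_j$, then $a_{j-1}\in W_j$ and $a$ reaches $a_{j-1}$ before $j$, so $a_{j-1}=a$ by (b). Therefore each $\sigma_j$ fixes all wires of $A$, and so $\sigma_j\in R_j$.

Thus $\varphi$ is satisfiable if and only if the tight set $P_1\cdots P_{2N}$ contains the identity. This is an instance of \WP{} with $k=|Q|+|A|=\cO(m/\log m)$. Lemma~\ref{lem:strips}(iii) and Theorem~\ref{thm:gjmp} give instances of the other two problems with the same $k$. The last statement of the theorem follows from $k\log k=\cO(m)$ and the sparsification lemma~\cite{IPZ}.
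\end{proof}

\section{Conclusions}

We showed that the polynomial kernels for \DP{} on split graphs and well-partitioned chordal graphs do not extend to chordal graphs unless \collapse. The obstacle already appears when the clique tree is a path. In a well-partitioned chordal graph, a long chain of bags without terminals can be bypassed~\cite{AJKL}. In an interval graph, such a chain can store an arbitrary table of exponential size.

Two logarithmic gaps remain. We do not know whether \DP{} on chordal graphs has a kernel of size $2^{\cO(k)}$. Nor do we know where, between $2^{\Omega(\sqrt k)}$ and $2^{\cO(\sqrt k\log k)}$, the best bound in Proposition~\ref{prop:shorten} lies. Our constructions also depend on each vertex being available to one path only. It would be interesting to know whether a similar result holds for \textsc{Edge-Disjoint Paths} on chordal graphs, whose kernelization is listed as open in~\cite{CGWZ} even for well-partitioned chordal graphs.

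\end{document}
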